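\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, stmaryrd, mathrsfs, tikz, hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\space}{\hfill$\blacksquare$\par\medskip}

\newcommand\A{\mathscr{A}}
\newcommand\I{\mathscr{I}}
\newcommand\K{\mathscr{K}}
\newcommand\G{\mathcal{G}}
\newcommand\ZFUR{\textup{ZFU}_{\textup{R}}}
\newcommand\ZFCUR{\textup{ZFCU}_{\textup{R}}}
\newcommand\co{\operatorname{co}}
\newcommand\cf{\operatorname{cf}}
\newcommand\Ord{\mathit{Ord}}
\newcommand\seq[1]{\langle #1\rangle}
\newcommand\VV[1]{V\llbracket #1\rrbracket}
\newcommand\sy[1]{\mathsf{#1}}

\title{Classification and Independence in Set Theory with Urelements}
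\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yao determined the direct implications among several natural axioms over $\ZFCUR$ (ZFC with urelements, formulated with Replacement). In the first part of this paper we strengthen his theorem to a classification: a model of $\ZFCUR$ is determined up to elementary equivalence, and a countable model up to isomorphism, by its pure sets and two cardinal invariants. In the second part we remove the Axiom of Choice and find all Boolean relations among Yao's axioms over $\ZFUR$. In particular, Tail does not imply partial reflection, and Collection together with supertransitive reflection does not imply the Reflection Principle. Finally, we answer two questions of Yao by showing that forcing can destroy the DC$_\omega$-scheme over $\ZFCUR$ and Closure over $\ZFUR$, and we determine exactly when a model of $\ZFCUR$ is definable in its forcing extension.
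\end{abstract}

\maketitle

\section{Introduction}

When the urelements may form a proper class, Replacement no longer yields Collection, reflection, or the class forms of dependent choice. The main theorem of Yao \cite{Y} is a diagram that records, for these principles and several axioms about the urelements themselves, exactly when one implies another over $\ZFCUR$. We strengthen that theorem twice, first by passing from a list of axioms to all sentences, and then by removing the Axiom of Choice.

In Section \ref{s:choice} we attach two cardinals $\lambda$ and $\theta$ to a model of $\ZFCUR$. Together with the pure sets they determine its theory, and its isomorphism type if it is countable (Theorem \ref{t:class}). This is a first-order counterpart of Zermelo's classification of second-order models by their height and their number of urelements \cite{Z}. Each axiom in Yao's diagram becomes a simple condition on $\lambda$ and $\theta$ (Theorem \ref{t:table}).

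Section \ref{s:nochoice} treats $\ZFUR$. The closest earlier work is by Glazer and Yao \cite{GY}, who answered the questions about this theory raised in \cite[\S2.4]{Y}. They proved that Tail and Collection jointly imply the Reflection Principle RP. They also proved that Collection does not imply the partial reflection principle RP$^-$, that Collection and RP$^-$ do not imply its supertransitive form RP$^\sim$, and that Tail and RP$^\sim$ do not imply Collection. Yao \cite{Y2} showed that Plenitude implies neither Collection nor Duplication. Our main result (Theorem \ref{t:main}) lists seven implications and shows that they generate \emph{every} Boolean relation among the axioms of Yao's diagram. The seven implications are easy or known, and the content of the theorem is that nothing else is provable. The models give several separations beyond those just listed. Tail does not imply RP$^-$; Collection and RP$^\sim$ do not imply RP; and Duplication and RP$^\sim$ do not imply Collection. All three persist under DC$_\mu$ for any fixed $\mu$ (Corollary \ref{c:sep}).

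In Section \ref{s:forcing} we compute the effect of forcing on $\lambda$ and $\theta$. Yao asked whether forcing preserves the DC$_\omega$-scheme over $\ZFCUR$ \cite[\S3.5]{Y}, and whether it preserves Closure over $\ZFUR$ \cite[\S3.4]{Y}. Both answers are negative (Corollary \ref{c:destroy} and Theorem \ref{t:closure}). We end with an exact criterion for ground model definability (Theorem \ref{t:ground}).

We now fix notation, following \cite{Y}. The theory $\ZFUR$ is ZF with a predicate $\A$ for urelements, with Extensionality restricted to sets, and with Replacement rather than Collection. Adding that every set is well-orderable gives $\ZFCUR$. The \emph{kernel} $\ker(x)$ is the set of urelements in the transitive closure of $\{x\}$, and $V$ is the class of pure sets, those with empty kernel. For a set $A$ of urelements, written $A\subseteq\A$, the class $V(A)=\bigcup_\alpha V_\alpha(A)$ consists of the objects with kernel contained in $A$. A permutation of a set of urelements extends to an automorphism of the universe. We write $x\preceq y$ if $x$ injects into $y$, and \emph{cardinal} means initial ordinal. A set is \emph{realized} (\emph{outside $A$}) if it is equinumerous with a set of urelements (disjoint from $A$). The axioms are these.

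\begin{itemize}
\item[] (Set) The urelements form a set.
\item[] (Plenitude) All ordinals are realized.
\item[] (Closure) If all members of a set of cardinals are realized, so is its supremum.\footnote{The statement in \cite{Y} says ``ordinals'', but the proofs there use cardinals. With ordinals the axiom would fail whenever the least unrealized ordinal is infinite.}
\item[] (Duplication) Each $A\subseteq\A$ is realized outside $A$.
\item[] (Tail) Each $A\subseteq\A$ has a \emph{tail}: a set $B\subseteq\A$ disjoint from $A$ such that $D\preceq B$ for all $D\subseteq\A$ disjoint from $A$.
\item[] (Collection) If $\forall x\in w\,\exists y\,\varphi(x,y,u)$, then $\exists v\,\forall x\in w\,\exists y\in v\,\varphi(x,y,u)$.
\item[] (RP) Each set is contained in a transitive set for which $\varphi$ is absolute.
\item[] (RP$^-$) If $\varphi(\bar x)$ holds, it holds in a transitive set containing $\bar x$.
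\item[] (DC$_\kappa$-scheme) If $\forall x\,\exists y\,\varphi(x,y,u)$, there is a function $f$ on $\kappa$ with $\varphi(f{\restriction}\alpha,f(\alpha),u)$ for all $\alpha<\kappa$.
\item[] (DC$_{<\Ord}$) The DC$_\kappa$-scheme holds for all infinite cardinals $\kappa$.
\end{itemize}
RP$^\sim$, introduced in \cite{GY}, is RP$^-$ with the further demand that the transitive set contain all subsets of its members. DC$_\kappa$ is the usual principle for sets. To verify an instance of Collection it suffices to find one $A\subseteq\A$ such that each $x\in w$ has a witness in $V(A)$, since one can then bound the ranks \cite[\S1]{Y}.

Urelements can be simulated in ZFC (see \cite{HY} and \cite[Theorem 10]{Yth}). For a class $X$, let $\VV X$ be the least class that contains $\seq{0,i}$ for each $i\in X$ and $\seq{1,x}$ for each of its own subsets $x$. The pairs $\seq{0,i}$ count as urelements, and the members of $\seq{1,x}$ are the elements of $x$. This is a model of $\ZFCUR$, and we identify its pure sets with $V$. ZFC proves every DC$_\kappa$-scheme, so by running the recursion in $V$ we obtain the following.

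\begin{lemma}[ZFC]\label{l:dc}
A transitive subclass of $\VV X$ that satisfies $\ZFUR$ and is closed under sequences of length at most $\kappa$ satisfies the DC$_\kappa$-scheme.\qed
\end{lemma}

\section{The hierarchy with choice}\label{s:choice}

\subsection{Two invariants}

\begin{definition}[$\ZFCUR$]
For $A\subseteq\A$, let $\delta(A)$ be the least cardinal not realized outside $A$, or $\infty$ if there is none. Let $\lambda$ be the least value of $\delta$. A \emph{core} is a set $C\subseteq\A$ with $\delta(C)=\lambda$, and $\theta$ is the least size of a core.
\end{definition}

\noindent Every set of urelements containing a core is a core. Call a pair $(\lambda,\theta)$ \emph{admissible} if $\lambda$ is $1$, an infinite cardinal or $\infty$, and $\theta$ is a cardinal with $\theta=0$ or $\theta\geq\lambda$.

\begin{lemma}[$\ZFCUR$]\label{l:core}
Let $C$ be a core.
\begin{enumerate}
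\item If Set holds, then $\lambda=1$. Otherwise $\lambda\geq\omega$.
\item For each $B\subseteq\A$ we have $|B-C|<\lambda$, and every cardinal below $\lambda$ is realized outside $B$.
\item If $|C|<\lambda$, then $\theta=0$. Otherwise $\theta=|C|$.
\end{enumerate}
Hence $(\lambda,\theta)$ is admissible.
\end{lemma}
\begin{proof}
If $\A$ is a set, then $\delta(\A)=1$. If not, each finite cardinal is realized outside each set. This gives (1), and (2) restates the definitions. If $|C|<\lambda$, then by (1) and (2) all sets of urelements have size below $\lambda$, so $\emptyset$ is a core. If $|C|\geq\lambda$ and $C'$ is any core, then $|C-C'|<\lambda$ forces $|C'|\geq|C|$.
\end{proof}

\subsection{Classification}
For an admissible pair, define in the pure sets
\[
\VV{\lambda,\theta}=\bigcup\{\VV X : X\text{ is a set of ordinals and }|X-\theta|<\lambda\}.
\]

\begin{theorem}\label{t:class}\
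\begin{enumerate}
\item For each formula $\varphi$, $\ZFCUR$ proves that for all pure $x$, $\varphi(x)$ holds if and only if $\VV{\lambda,\theta}\models\varphi(x)$, where $\lambda$ and $\theta$ are the invariants of the universe.
\item Two models of $\ZFCUR$ are elementarily equivalent if and only if their structures $(V,\in,\lambda,\theta)$ are. Two countable models are isomorphic if and only if these structures are.
\item ZFC proves, for every admissible pair, that $\VV{\lambda,\theta}$ satisfies $\ZFCUR$ and has invariants $(\lambda,\theta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) A \emph{chart} is an injection $f:X\to\A$ such that $X\supseteq\theta$ is a set of ordinals, $|X-\theta|<\lambda$, and $f[\theta]$ is a core. Charts exist by the definition of $\theta$. A chart induces an isomorphism $\hat f:\VV X\to V(f[X])$ by
\[
\hat f\seq{0,\alpha}=f(\alpha),\qquad \hat f\seq{1,x}=\{\hat f(y):y\in x\}.
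\]
If $f'$ extends $f$, then $\hat f'$ extends $\hat f$.

\begin{claim}\label{cl:bf}
Each chart extends to a chart $f'$ such that $\hat f'$ has any prescribed member of $\VV{\lambda,\theta}$ in its domain, or any prescribed object in its range.
\end{claim}
\begin{claimproof}
If $|Y-\theta|<\lambda$, then $Y-X$ is realized outside $f[X]$ by Lemma \ref{l:core}(2), so $f$ extends injectively to $X\cup Y$. If $B\subseteq\A$, then $|B-f[X]|<\lambda$ by the same lemma, so we can enumerate $B-f[X]$ by fewer than $\lambda$ new ordinals. In both cases the extension is a chart, because $\lambda$ is $1$, infinite or $\infty$.
\end{claimproof}

By induction on $\varphi$, for every chart $f$ and all $\bar x$ in the domain of $\hat f$,
\[
\VV{\lambda,\theta}\models\varphi(\bar x)\quad\Longleftrightarrow\quad\varphi(\hat f\bar x).
\]
The two directions of the quantifier step are the two halves of the claim. Since $\hat f$ sends the code of a pure set to that set, (1) follows.

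(2) The structure $(V,\in,\lambda,\theta)$ is definable without parameters, which gives both ``only if'' statements. The converse for elementary equivalence follows from (1). If $U$ is countable, Claim \ref{cl:bf} lets us choose, externally, an increasing $\omega$-sequence of charts $f_n\in U$ such that the maps $\hat f_n$ exhaust $\VV{\lambda,\theta}^U$ and $U$. Their union is an isomorphism, and $\VV{\lambda,\theta}^U$ depends only on $(V,\in,\lambda,\theta)^U$.

(3) For $\lambda=1$ the model is $\VV\theta$, and for $\lambda=\infty$ it is $\VV\Ord$. Otherwise it consists of the objects of $\VV\Ord$ whose kernel lies in an ideal containing all singletons, and every such class satisfies $\ZFCUR$ \cite[\S2.5]{Y}. Identify urelements with ordinals. Then $\delta(X)\geq\lambda$ for every set $X$ of urelements in the model, with equality exactly when $|\theta-X|<\lambda$. So the invariants are $\lambda$ and $\theta$.
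\end{proof}

\subsection{The axioms in terms of the invariants}
Below, $1$ counts as a successor cardinal, $\omega$ as a limit cardinal, and $\infty$ as neither.

\begin{theorem}[$\ZFCUR$]\label{t:table}\
\begin{enumerate}
\item Set holds iff $\lambda=1$, and Plenitude holds iff $\lambda=\infty$.
\item Closure fails iff $\theta=0$ and $\lambda$ is a limit cardinal.
\item Duplication holds iff $\theta=0$.
\item Tail holds iff $\lambda$ is a successor cardinal.
\item Each of Collection, RP and RP$^-$ holds iff $\lambda$ is not a limit cardinal.
\item The DC$_\kappa$-scheme holds iff $\lambda\in\{1,\infty\}$ or $\kappa<\cf\lambda$. Hence DC$_{<\Ord}$ holds iff $\lambda\in\{1,\infty\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{l:core}, the least unrealized cardinal $\delta(\emptyset)$ is $\lambda$ if $\theta=0$, and $\theta^+$ otherwise. Closure fails exactly when it is a limit cardinal. This gives (1) and (2).

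(3) If $\theta=0$, every $A\subseteq\A$ has size below $\lambda$, so it is realized outside itself. If $\theta\geq\lambda$, a core is not realized outside itself.

(4) A tail $B$ of a core gives $\lambda=|B|^+$. Conversely, let $\lambda=\nu^+$. Given $A$, take a core $C\supseteq A$ and a set $B$ of $\nu$ urelements disjoint from $C$. Then $(C-A)\cup B$ is a tail of $A$.

(5) Each of the three is equivalent to Plenitude $\lor$ Tail \cite[\S2.4]{Y}.

(6) If $\lambda\in\{1,\infty\}$ or $\kappa<\cf\lambda$, then $\VV{\lambda,\theta}$ is closed under sequences of length at most $\kappa$. Now apply Lemma \ref{l:dc} and Theorem \ref{t:class}(1). Suppose instead that $\lambda$ is an infinite cardinal with $\cf\lambda\leq\kappa$. Write $\lambda=\sum_{\alpha<\cf\lambda}\nu_\alpha$ with $0<\nu_\alpha<\lambda$, and fix a core $C$. By Lemma \ref{l:core}(2), the scheme would produce a sequence of pairwise disjoint sets $B_\alpha\subseteq\A$, disjoint from $C$, with $|B_\alpha|=\nu_\alpha$. Their union realizes $\lambda$ outside $C$, which is impossible.
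\end{proof}

\noindent All admissible pairs occur, so Yao's diagram and every other Boolean relation among its axioms can be read off from Theorem \ref{t:table}. For instance, $\ZFCUR$ proves Closure $\lor$ Duplication.

\section{The hierarchy without choice}\label{s:nochoice}

\subsection{The implications}

\begin{theorem}\label{t:main}
$\ZFUR$ proves the following.
\begin{enumerate}
\item Set $\to$ Tail $\land$ RP.
\item RP $\to$ Collection $\land$ RP$^-$.
\item Plenitude $\to$ Closure $\land\ \neg$Tail.
\item Set $\land$ Duplication $\to$ Closure.
\item Tail $\land$ (Collection $\lor$ Duplication) $\to$ RP.
\item Collection $\land$ DC$_\omega$-scheme $\to$ RP.
\item DC$_{<\Ord}$ $\to$ RP $\land$ Closure $\land$ (Set $\lor$ (Plenitude $\land$ Duplication)).
\end{enumerate}
The list is complete in the following sense. Assume ZFC + GCH, and let $\kappa$ be an infinite regular cardinal or $\infty$. Declare the DC$_\mu$-scheme true exactly when $\mu<\kappa$, and DC$_{<\Ord}$ true exactly when $\kappa=\infty$. Assign truth values to
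\begin{center}
Set, Tail, Plenitude, Duplication, Closure, Collection, RP$^-$, RP
\end{center}
in any way that obeys (1)--(7). Then the assignment is realized in a class model of $\ZFUR$ with the same cardinals, defined in $V$ or in a forcing extension.
\end{theorem}

\noindent A Boolean combination mentions only finitely many DC$_\mu$-schemes, and any cut in such a list is given by $\kappa=\omega$ or a successor cardinal $\kappa$. So, if ZF is consistent, every Boolean relation among these axioms follows from (1)--(7) and the trivial implications between the dependent choice schemes. Figure \ref{fig} shows the direct implications that remain from Yao's diagram.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[>=stealth,xscale=0.95,yscale=1.15]
\node (S) at (1,2) {Set};
\node (O) at (5,2) {DC$_{<\Ord}$};
\node (P) at (7.6,2) {Plenitude};
\node (CD) at (10.6,2) {Closure $\land$ Duplication};
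\node (T) at (0,1) {Tail};
\node (R) at (2.2,1) {RP};
\node (K) at (5,1) {DC$_\kappa$-scheme};
\node (C) at (7.6,1) {Closure};
\node (D) at (10.6,1) {Duplication};
\node (L) at (1,0) {Collection};
\node (M) at (3,0) {RP$^-$};
\node (W) at (5,0) {DC$_\omega$-scheme};
\foreach \a/\b in {S/T,S/R,O/R,O/K,O/C,P/C,CD/C,CD/D,R/L,R/M,K/W}
  \draw[->] (\a) -- (\b);
\end{tikzpicture}
\caption{The complete diagram of direct implications in $\ZFUR$}\label{fig}
\end{figure}

\begin{proof}[Proof of (1)--(7)]
Item (2) is standard. For (3), a tail of $\emptyset$ cannot receive an injection from its Hartogs number. Under the hypothesis of (4) there are no urelements. Item (6) is in \cite[\S2.2]{Y}, after \cite{GHJ}. For (7), DC$_{<\Ord}$ implies AC \cite[Theorem 8.1]{J}, so Theorem \ref{t:table} applies.

That Tail $\land$ Collection implies RP is \cite[Main Theorem 1]{GY}. This gives (1), since Set implies both Tail and Collection. For (5) it remains to derive Collection from Tail and Duplication. Suppose $\forall x\in w\,\exists y\,\varphi(x,y,u)$, let $A=\ker(w)\cup\ker(u)$, and let $B$ be a tail of $A$. Given $x\in w$ and a witness $y$, put $D=\ker(y)-A$, so that $D\preceq B$. By Duplication there is a copy $B'$ of $B$ disjoint from $A\cup B\cup D$. Exchange $D$ with a subset of $B'$, and then exchange $B'$ with $B$. This fixes $A$ pointwise and moves $y$ to a witness in $V(A\cup B)$.
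\end{proof}

The rest of this section proves completeness. We assume ZFC + GCH and fix an infinite regular cardinal $\kappa$.

\subsection{Permutation models with small kernels}
We combine permutation models \cite[Chapter 4]{J} with a restriction on kernels, a method used in \cite{L}, \cite{Y2} and \cite{GY}. We need a version in which the group may fix some urelements.

\begin{lemma}\label{l:small}
In $\VV X$, let a group $\G$ act on the urelements, with a normal filter of subgroups containing the stabilizer of each urelement. Let $\I$ be a $\G$-invariant ideal of sets of urelements containing all singletons. Then the class $W$ of hereditarily symmetric objects with kernel in $\I$ satisfies $\ZFUR$ and contains all pure sets.
\end{lemma}
\begin{proof}
The usual proof for permutation models applies, except that for Replacement we must bound a kernel. Suppose $W\models\forall x\in w\,\exists!y\,\varphi(x,y,u)$. The set $v$ of witnesses is symmetric. If $\A\in\I$, we are done. Otherwise we show $\ker(v)\subseteq\ker(w)\cup\ker(u)$. Suppose that the witness $y$ for $x$ has some $a\in\ker(y)$ outside $\ker(w)\cup\ker(u)$. Choose an urelement $a'$ outside all three kernels. The transposition of $a$ and $a'$ preserves $\I$ and commutes with every $g\in\G$ that fixes both, so it is an automorphism of $W$. It fixes $x$ and $u$ and moves $y$, contradicting uniqueness.
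\end{proof}

Our urelements will come in blocks, each a copy of a product of independent non-well-orderable sets. The following data specify which products occur, which are in inexhaustible supply, and which may be gathered into one set.

\begin{definition}
A \emph{system} consists of a class of \emph{colors}, a class of \emph{kinds}, and the following.
\begin{enumerate}
\item For each kind $k$, a sequence $s_k$ of fewer than $\kappa$ colors, its \emph{shape}.
\item A subclass of the kinds, called \emph{renewable}.
\item An ideal $\K$ of sets of kinds, containing all singletons.
\end{enumerate}
The system is \emph{unrestricted} if $\K$ contains all sets of kinds, and \emph{$\kappa$-complete} if $\K$ is closed under unions of fewer than $\kappa$ sets. It is \emph{lean} if, for each set of fewer than $\kappa$ colors, at most $\kappa$ kinds use only those colors. The \emph{sum} of finitely many systems is their disjoint union, where a set of kinds lies in the ideal if each of its parts lies in the corresponding ideal.
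\end{definition}

The \emph{points} of color $i$ are the members of $P_i=\{i\}\times\kappa^+\times\kappa$, and the sets $\{i\}\times\{\xi\}\times\kappa$ are the \emph{cells}. Let $\G$ consist of the permutations of the points that preserve each cell and move only a set of points. A \emph{support} is a set of fewer than $\kappa$ points.

The urelements are the triples $(k,\eta,\bar p)$, where $k$ is a kind, $\bar p\in\prod_\gamma P_{s_k(\gamma)}$, and the \emph{index} $\eta$ is below $\kappa^+$ if $k$ is renewable and is $0$ otherwise. Those with given $k$ and $\eta$ form a \emph{block}. The group acts by $g(k,\eta,\bar p)=(k,\eta,g\bar p)$. A support $e$ \emph{supports} $x$ if every $g\in\G$ fixing $e$ pointwise fixes $x$.

For a set $K$ of kinds and $0<\zeta<\kappa^+$, let $A(K,\zeta)$ be the set of urelements with kind in $K$ and index below $\zeta$. Let $W(K,\zeta)$ be the class of hereditarily supported objects with kernel contained in $A(K,\zeta)$. The model of the system is
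\[
W=\bigcup\{W(K,\zeta):K\in\K,\ 0<\zeta<\kappa^+\}.
\]
It satisfies $\ZFUR$ by Lemma \ref{l:small}. Each $W(K,\zeta)$ is closed under sequences of length below $\kappa$, so $W\models\mathrm{DC}_\mu$ for all $\mu<\kappa$. If the system is $\kappa$-complete, then $W$ itself is closed under these sequences, and it satisfies the DC$_\mu$-scheme for all $\mu<\kappa$ by Lemma \ref{l:dc}.

If a color $i$ occurs in the shape of a block, then partitioning the block by that coordinate gives a $\G$-invariant set in $W$ on which $\G$ acts as on $P_i$. We identify $P_i$ with such a set. Fixing the other coordinates of the block shows that $P_i$ is realized in $W$.

Call points, urelements and pure sets \emph{simple}, and also sequences of fewer than $\kappa$ simple objects. The set $\co(x)$ of \emph{coordinates} of a simple object is $\{x\}$ for a point, the range of $\bar p$ for an urelement $(k,\eta,\bar p)$, empty for a pure set, and the union over the terms for a sequence. Thus $g$ fixes $x$ exactly when it fixes $\co(x)$ pointwise. A color $i$ is \emph{active} in a set $X$ of simple objects if no support contains all the coordinates of color $i$ of members of $X$.

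\begin{lemma}\label{l:coord}
Let $X,Y,X_1,\dots,X_n\in W$ be sets of simple objects.
\begin{enumerate}
\item If $f:X\to Y$ is an injection supported by $e$, then $\co(f(x))-e=\co(x)-e$ for all $x\in X$. So colors active in $X$ are active in $Y$.
\item Suppose $e$ supports $X$ and some $x\in X$ has a coordinate $q\notin e$ of color $i$. Let $Q$ consist of the objects obtained from $x$ by replacing $q$ with a point of its cell outside $e\cup\co(x)$. Then $Q\in W$, $Q\subseteq X$, $Q\preceq P_i$ in $W$, and $i$ is active in $Q$. We call $Q$ a \emph{line} of color $i$.
\item $X$ is well-orderable in $W$ iff one support contains all coordinates of its members, iff no color is active in $X$.
\item If $X_1\times\dots\times X_n$ is realized by $B$ in $W$ and $i_m$ is active in $X_m$ for each $m$, then $i_1,\dots,i_n$ occupy $n$ distinct positions in the shape of some member of $B$.
\end{enumerate}
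\end{lemma}
\begin{proof}
(1) Suppose $q\notin e$ lies in exactly one of $\co(x)$ and $\co(f(x))$. Transpose $q$ with a point of its cell outside $e\cup\co(x)\cup\co(f(x))$. This fixes $f$ and exactly one of $x$ and $f(x)$, which is impossible.

(2) The members of $Q$ are images of $x$ under transpositions fixing $e$. Both $Q$ and the map sending each member to its new coordinate are supported by $e\cup\co(x)$. There are $\kappa$ new coordinates.

(3) A support of a well-ordering supports each member, so it contains all coordinates. Conversely, a support containing all coordinates supports every well-ordering. The last equivalence follows from (2).

(4) Choose $x_m\in X_m$ with distinct coordinates $q_m$ of color $i_m$, all outside a support of the bijection, and apply (1).
\end{proof}

Since $\kappa^{<\kappa}=\kappa$, part (3) shows that a well-orderable set in $W$ has at most $\kappa$ members among the urelements of any lean summand.

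\subsection{Verifying Collection and reflection}
An \emph{embedding} of a set $L$ of kinds is an injective map $h$, taking the kinds in $L$ to kinds and the colors occurring in $L$ to colors, that preserves shapes and renewability. It acts on points by changing their color, and hence on urelements. For objects of $W(L,\zeta)$ only the colors occurring in $L$ matter, and $h$ conjugates the permutations of those points onto the permutations of the corresponding points for $hL$. So $h$ induces an isomorphism $W(L,\zeta)\to W(hL,\zeta)$. If $h$ fixes $K\subseteq L$ pointwise, this isomorphism fixes $W(K,\zeta)$ pointwise.

A \emph{symmetry} is a map of the same sort that permutes all kinds and colors and preserves $\K$. It induces an automorphism of $W$. Consider two conditions on a system.
\begin{itemize}
\item[(A)] For each $K\in\K$ and each set $\mathscr L\subseteq\K$ there are uniformly definable symmetries $h_L$, for $L\in\mathscr L$, that fix $K$ pointwise and satisfy $\bigcup_L h_LL\in\K$.
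\item[(E)] For each $K\in\K$, each set $L\supseteq K$ of kinds has an embedding $h$ that fixes $K$ pointwise and satisfies $hL\in\K$.
\end{itemize}
Unrestricted systems satisfy both conditions, and both pass to sums.

\begin{lemma}\label{l:pos}\
\begin{enumerate}
\item If the system satisfies (A), then $W\models$ Collection.
\item If it is unrestricted, then $W\models$ RP.
\item If it satisfies (E), then $W\models$ RP$^\sim$.
\end{enumerate}
\end{lemma}
\begin{proof}
A permutation of $\kappa^+$ that moves boundedly many ordinals acts on the indices of the renewable kinds, and it induces an automorphism of $W$. Any bounded set of indices can be moved below $\zeta+\kappa$ while fixing those below $\zeta$. Therefore an existential statement true in $W$, with parameters in $W(K,\zeta)$, has a witness in $W(L,\zeta+\kappa)$ for some $L\in\K$.

(1) Let $w,u\in W(K,\zeta)$. For each $x\in w$ choose a witness in some $W(L_x,\zeta+\kappa)$ with $L_x\in\K$. The symmetries given by (A) move all these witnesses into a single $W(K',\zeta+\kappa)$ with $K'\in\K$, and this suffices.

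For (2) and (3), fix $\varphi$ and parameters in $W(K,\zeta)$ with $K\in\K$. Working in $V$, choose increasing sets of kinds $L_n\supseteq K$ and strictly increasing ordinals $\alpha_n$ such that the sets
\[
t_n=W\cap V_{\alpha_n}\bigl(A(L_n,\zeta+\kappa\cdot n)\bigr)
\]
have the following properties. The parameters lie in $t_0$, and $t_{n+1}$ contains a witness to each existential subformula of $\varphi$ that is true in $W$ of parameters from $t_n$. Let $t=\bigcup_nt_n$ and $L=\bigcup_nL_n$. Then $t$ is transitive and $\G$-invariant, it contains all subsets in $W$ of its members, and $\varphi$ is absolute between $t$ and $W$. Moreover $t\in W(L,\zeta+\kappa\cdot\omega)$.

If the system is unrestricted, then $t\in W$, proving (2). Under (E), take an embedding $h$ of $L$ that fixes $K$ pointwise, with $hL\in\K$. Then $ht\in W$ is transitive, and it is isomorphic to $t$ by a map fixing the parameters. If $y\in t$ and $z\in W$ is a subset of $hy$, then $h^{-1}z$ is a hereditarily supported subset of $y$. So $h^{-1}z$ lies in $W$, hence in $t$, and $z\in ht$. This proves (3).
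\end{proof}

\subsection{The axioms about urelements}
The following systems are unrestricted.
\begin{itemize}
\item[$\sy B_1$] has $\kappa$ kinds of empty shape and one kind of shape $\seq c$.
\item[$\sy B_2$] adds to $\sy B_1$, for each $\alpha<\kappa$, a color $c_\alpha$ and $\kappa^{+\alpha}$ kinds of shape $\seq{c_\alpha}$.
\item[$\sy B_3$] adds to $\sy B_1$ a proper class of kinds of empty shape.
\item[$\sy N$] has a single non-renewable kind, of shape $\seq n$.
\item[$\sy Z$] has a proper class of colors $z$, and one renewable kind of each shape $\seq z$.
\end{itemize}
The kinds of $\sy B_i$ are renewable unless we say otherwise. Every system we define, other than $\sy B_2$ and $\sy B_3$, is lean.

\begin{lemma}\label{l:base}
Let $W$ be the model of a sum of one $\sy B_i$, renewable or not, with lean systems.
\begin{enumerate}
\item The DC$_\kappa$-scheme fails.
\item For $i=1$, Closure holds and Plenitude fails. For $i=2$, Closure fails. For $i=3$, Plenitude holds.
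\item If some kind is renewable, Set fails. If all kinds are, Duplication holds.
\item If $\sy N$ is a summand, Duplication fails. If $\sy Z$ is a summand, Tail fails.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every sequence of length below $\kappa$ omits a point of $P_c$, but by Lemma \ref{l:coord}(3) there is no injection of $\kappa$ into $P_c$ in $W$.

(2) For $i=1$ the least unrealized cardinal is $\kappa^+$, by leanness. For $i=2$, fixing a point of color $c_\alpha$ realizes $\kappa^{+\alpha}$. A support involves $c_\alpha$ for only boundedly many $\alpha<\kappa$, so the limit cardinal $\kappa^{+\kappa}$ is not realized. The case $i=3$ is clear.

(3) If $k$ is renewable, $A(K,\zeta)$ omits the block of $k$ with index $\zeta$. If all kinds are renewable, the shift $\eta\mapsto\zeta+\eta$ duplicates $A(K,\zeta)$ and all its subsets.

(4) Each point of color $n$ is a coordinate of exactly one urelement. By Lemma \ref{l:coord}(1), $P_n\times2$ is therefore not realized, and the block of $\sy N$ has no duplicate. In $\sy Z$ every $P_z$ is realized, but only a set of colors is active in any one set of urelements. So $\emptyset$ has no tail.
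\end{proof}

We next construct three pairs of systems. In each pair, the first member satisfies (E) and the second refutes RP$^-$.

\subsection{Tail without reflection}
The systems $\sy T_1$ and $\sy T_2$ have colors $p_\beta$ for $\beta<\kappa$, and we write $P_\beta$ for $P_{p_\beta}$. The kinds are the triples $(\alpha,\beta,\xi)$ with $\alpha\leq\beta<\kappa$ and $\xi<\kappa$, and none is renewable. We call $\alpha$ the \emph{row} of the kind. Its shape is
\[
\seq{p_\beta}\ \text{ in }\sy T_1,\qquad\qquad\seq{p_\gamma:\alpha\leq\gamma\leq\beta}\ \text{ in }\sy T_2.
\]
The ideal consists of the sets meeting boundedly many rows, so both systems are $\kappa$-complete. Let $R_\alpha$ be the set of urelements in row $\alpha$. All colors occur in row $0$, so $\seq{P_\beta:\beta<\kappa}$ lies in $W$. The first system gives, for every $\kappa$, the separation of Tail and RP$^\sim$ from Collection that was found in \cite{GY}.

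\begin{lemma}\label{l:T}
Let $W$ be the model of the sum of $\sy B_1$ or $\sy B_2$, possibly $\sy N$, and at most one of $\sy T_1,\sy T_2$.
\begin{enumerate}
\item Tail holds.
\item If $\sy T_1$ or $\sy T_2$ is present, Collection fails.
\item $\sy T_1$ satisfies (E).
\item If $\sy T_2$ is present, RP$^-$ fails.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an injection $\pi:\kappa\times\kappa\to\kappa$. Let $K_0$ be the set of kinds in the summands $\sy B_i$ and $\sy N$.

(1) For $\alpha<\alpha'<\kappa$ we have $\bigcup_{\alpha\leq\gamma<\alpha'}R_\gamma\preceq R_\alpha$ in $W$. In $\sy T_1$, change the kind $(\gamma,\beta,\xi)$ to $(\alpha,\beta,\pi(\gamma,\xi))$. In $\sy T_2$, do the same and prefix the coordinates with $\seq{q_\iota:\alpha\leq\iota<\gamma}$, where the points $q_\iota\in P_\iota$ for $\iota<\alpha'$ are fixed in advance. These points form a support of the map. Hence $A=A(K_0,\zeta)\cup\bigcup_{\gamma<\alpha}R_\gamma$ has the tail
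\[
T=\bigl(A(K_0,\zeta+\kappa)-A(K_0,\zeta)\bigr)\cup R_\alpha,
\]
where the rows are omitted if neither $\sy T_j$ is present. Any set $A'$ of urelements in $W$ lies in such an $A$, and then $(A-A')\cup T$ is a tail of $A'$.

(2) For each $\alpha<\kappa$ there is a set outside which $P_\alpha$ is not realized, namely $\bigcup_{\gamma\leq\alpha}R_\gamma$. Collection would give one set that works for all $\alpha$. But each set of urelements misses some $R_\alpha$, and $R_\alpha$ contains a block of shape $\seq{p_\alpha}$.

(3) If $K$ lies in the rows below $\alpha$, fix those rows and all colors, and send $(\gamma,\beta,\xi)$ to $(\alpha,\beta,\pi(\gamma,\xi))$ for $\gamma\geq\alpha$.

(4) Let $Y_\alpha$ be the disjoint union of $A(K_0,\kappa)$ and
\[
\kappa\times\bigcup_{\alpha<\beta<\kappa}\ \prod_{\alpha<\gamma\leq\beta}P_\gamma .
\]
The second part is a copy of $R_{\alpha+1}$ built from the sets $P_\gamma$. So $\seq{Y_\alpha:\alpha<\kappa}$ lies in $W$, and $p_\alpha$ is not active in $Y_\alpha$. By the proof of (1), $W$ satisfies the following statement about $\kappa$ and the sequences $\seq{P_\beta}$ and $\seq{Y_\alpha}$.
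\begin{itemize}
\item[(i)] The sets of urelements are closed under binary union and difference.
\item[(ii)] For each $\alpha<\kappa$ there is $A\subseteq\A$ such that every $D\subseteq\A$ disjoint from $A$ injects into $Y_\alpha$.
\item[(iii)] For each $A\subseteq\A$ and $\alpha<\kappa$ there are $\beta$ with $\alpha<\beta<\kappa$ and $D\subseteq\A$ disjoint from $A$ such that $P_\beta\preceq D$.
\end{itemize}
Suppose that a transitive $t\in W$ contains the parameters and satisfies this statement. Let $\I$ be the family of sets of urelements in $t$. Say that $A\in\I$ \emph{screens} $\gamma$ if $p_\gamma$ is active in no member of $\I$ disjoint from $A$. The injections in $t$ are injections in $W$, so by (ii) each $\gamma<\kappa$ is screened by some member of $\I$.

Choose $\alpha$ so large that $\ker(t)$ meets no row above $\alpha$ and some support of $t$ has no point of color $p_\alpha$. Then permutations that move only points of color $p_\alpha$ preserve $\I$. Also, an urelement in $\ker(t)$ that has a coordinate of color $p_\beta$ with $\beta>\alpha$ has a coordinate of color $p_\alpha$.

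Let $A$ screen $\alpha$, and let $e$ support $A$. Choose $g\in\G$, moving only points of color $p_\alpha$, such that $e\cap ge$ has no point of that color. Then $gA\in\I$ also screens $\alpha$, and $ge$ supports it. By (i) and (iii) there are $\beta>\alpha$ and $D\in\I$, disjoint from $A\cup gA$, in which $p_\beta$ is active. Let $Q\subseteq D$ be a line of color $p_\beta$. All members of $Q$ have the same coordinate $r$ of color $p_\alpha$. Either $r\notin e$ or $r\notin ge$. Exchanging the roles of $A$ and $gA$ if necessary, assume $r\notin e$.

Let $A'$ screen $\beta$. Since $A'-A\in\I$ and $A$ screens $\alpha$, some support $e'$ contains all coordinates of color $p_\alpha$ of members of $A'-A$. Let $\sigma$ transpose $r$ with a point $r'\notin e\cup e'$ of its cell. Then $\sigma A=A$ and $\sigma D\in\I$. The line $\sigma Q$ is disjoint from $A$. It is also disjoint from $A'-A$, because its members have the coordinate $r'$. Hence $\sigma Q\subseteq\sigma D-A'\in\I$, so $p_\beta$ is active in a member of $\I$ disjoint from $A'$. This contradicts the choice of $A'$.
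\end{proof}

\subsection{Duplication without Collection}
In the remaining systems there is one kind for each listed shape, and all kinds are renewable.

The system $\sy C_1$ has colors $p_\alpha$ and $r_\alpha$ for $\alpha<\kappa$, and a proper class of \emph{dummy} colors $d$. Its shapes are $\seq{p_\alpha}$, $\seq{r_\alpha,p_\alpha}$ and $\seq{d,p_\alpha}$. Its ideal consists of the sets in which $r_\alpha$ occurs for only boundedly many $\alpha$.

The system $\sy C_2$ has colors $p_\alpha$ for $\alpha<\kappa$, and shapes $\seq{p_\alpha}$ and $\seq{p_\alpha,p_\alpha}$. Its ideal consists of the sets containing $\seq{p_\alpha,p_\alpha}$ for only boundedly many $\alpha$. Both systems are $\kappa$-complete, and in both $\seq{P_\alpha:\alpha<\kappa}\in W$, where again $P_\alpha=P_{p_\alpha}$.

\begin{lemma}\label{l:C}
The system $\sy C_1$ satisfies (E). Collection fails in the model of any sum involving $\sy C_1$ or $\sy C_2$, and RP$^-$ fails in the model of any sum involving $\sy C_2$.
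\end{lemma}
\begin{proof}
For (E), send the colors $r_\alpha$ that occur in $L$ but not in $K$ to distinct dummy colors not occurring in $L$, and fix the other colors.

With $\sy C_1$, let $\psi(\alpha,B)$ say that $B$ is a non-well-orderable set of urelements, $B\times P_\alpha$ is realized, and $B'\times P_{\alpha+1}$ is realized for no non-well-orderable $B'\subseteq B$. By Lemma \ref{l:coord}(4), a copy of $P_{r_\alpha}$ satisfies $\psi(\alpha,\cdot)$. Conversely, suppose $\psi(\alpha,B)$, and let $i$ be active in $B$. By the same lemma, $i$ is $r_\alpha$ or a dummy color. If it were a dummy color, a line of color $i$ in $B$ would violate the last clause of $\psi$. So $r_\alpha$ is active in $B$, and no set in $W$ contains witnesses for all $\alpha<\kappa$.

With $\sy C_2$, each $P_\alpha\times P_\alpha$ is realized, and every set realizing it contains an urelement of shape $\seq{p_\alpha,p_\alpha}$. So no set in $W$ contains realizing sets for all $\alpha<\kappa$. This refutes Collection. It also refutes RP$^-$, since being realized is upward absolute from transitive sets.
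\end{proof}

\subsection{Collection without reflection}
Here we use a tree without terminal nodes in which every subtree available as a set is well-founded. The idea comes from the model of Friedman, Gitman and Kanovei \cite{FGK} in which reflection fails for ZFC without Powerset.

The colors of $\sy R_2$ are $\tau$ and the \emph{nodes} $s\in\Ord^{<\omega}$. Its shapes are $\seq\tau$ and $\seq{\tau,s,s',s'}$, where $s'$ is a child of $s$. The system $\sy R_1$ has in addition a color $\rho$ and a proper class of dummy colors $d$. Its additional shapes are $\seq\rho$, $\seq{\rho,d}$, and $\seq{\tau,i,j,j}$, where $i\neq j$ are nodes or dummy colors and at least one is a dummy color.

For a set $K$ of kinds, let $S_K$ be the tree consisting of the empty node and all initial segments of nodes occurring in $K$. In both systems, $K\in\K$ if and only if $S_K$ has no infinite branch. These systems are $\kappa$-complete when $\kappa=\omega$.

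\begin{lemma}\label{l:R}
Both $\sy R_1$ and $\sy R_2$ satisfy (A), and $\sy R_1$ satisfies (E). RP fails in the model of any sum involving $\sy R_1$, and RP$^-$ fails in the model of any sum involving $\sy R_2$.
\end{lemma}
\begin{proof}
Every automorphism of the tree of nodes induces a symmetry. Given $K\in\K$ and members $L_\iota$ of $\K$ indexed by a set of ordinals, let $\nu$ exceed all ordinals occurring in their nodes. For each $s\in S_K$ and $\xi<\nu$ with $s^\frown\xi\notin S_K$, let $h_\iota$ exchange the cone above $s^\frown\xi$ with the cone above $s^\frown(\nu\cdot(\iota+1)+\xi)$. It fixes all other nodes. An infinite branch through $\bigcup_\iota h_\iota S_{L_\iota}$ must leave $S_K$. The node where it does so determines $\iota$, and the branch then lies in $h_\iota S_{L_\iota}$, which is impossible. This proves (A). For (E) in $\sy R_1$, send the nodes occurring in $L$ but not in $K$ to distinct dummy colors not occurring in $L$.

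Work in $W$. A set of urelements is \emph{large} if it maps onto $\kappa^+$. In the case of $\sy R_1$, a set $B$ of urelements is \emph{genuine} if $P_\rho\times B_0$ is realized for no non-well-orderable $B_0\subseteq B$. By Lemma \ref{l:coord}, this says exactly that no dummy color is active in $B$. Write $B\lhd B'$ if $B$ and $B'$ are large, both are genuine in the case of $\sy R_1$, and
\[
P_\tau\times B\times B'\times B'\text{ is realized.}
\]
For a node $s$, let $B_s$ be a set of urelements realizing $P_s$. It is large, because $P_s$ has $\kappa^+$ cells, and it is genuine in the case of $\sy R_1$. Thus $B_s\lhd B_{s'}$ whenever $s'$ is a child of $s$.

\begin{claim}\label{cl:node}
If $B\lhd B'$, then exactly one color is active in $B$, and it is a node $s$. Every color active in $B'$ is a child of $s$, and $B\preceq\kappa\times P_s$.
\end{claim}
\begin{claimproof}
Let $f$ be a bijection from $P_\tau\times B\times B'\times B'$ onto a set of urelements, and let $e$ support $f$, $B$ and $B'$. Fix $q\in P_\tau-e$ and $b\in B'$. Each $f(q,a,b,b)$ has the coordinate $q$, so it belongs to the lean summand $\sy R_1$ or $\sy R_2$. Hence the well-orderable subsets of $B$ have size at most $\kappa$, and the same argument applies to $B'$. Being large, $B$ and $B'$ are not well-orderable, so both have active colors.

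Let $i$ be active in $B$ and $j$ in $B'$. By Lemma \ref{l:coord}(4), $\seq{\tau,i,j,j}$ is a shape. Neither $i$ nor $j$ is a dummy color, so $j$ is a child of the node $i$. As $j$ has only one parent, the assertions about active colors follow.

No $a\in B$ has two distinct coordinates outside $e$. Otherwise some argument of $f$ would have five distinct coordinates outside $e$, one of them of color $\tau$. By Lemma \ref{l:coord}(1) so would its value, but the shapes containing $\tau$ have length at most four. Thus $\co(a)-e$ is empty or consists of one point of color $s$.

In $V$, choose for each cell $c$ of color $s$ a point $q_c\in c-e$ and an injection $u_c$ from $\{a\in B:\co(a)-e=\{q_c\}\}$ into $\kappa$. This is possible because that set is well-orderable in $W$. If $\co(a)-e=\{p\}$ with $p\in c$, let $a^*\in B$ result from $a$ by replacing $p$ with $q_c$, and send $a$ to $(u_c(a^*),p)$. This map is injective and supported by $e$. The remaining members of $B$ form a well-orderable set, of size at most $\kappa$. So $B\preceq\kappa\times P_s$.
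\end{claimproof}

Let $\mathcal C$ be the class of $B$ such that $B\lhd B'$ for some $B'$. It contains every $B_s$. Suppose $B\in\mathcal C$, let $s$ be as in the claim, and let $s'$ be a child of $s$. Then $P_\tau\times B\times B_{s'}\times B_{s'}$ injects into $\kappa$ blocks of shape $\seq{\tau,s,s',s'}$, so $B\lhd B_{s'}$. Therefore $W$ satisfies
\[
\mathcal C\neq\emptyset\ \land\ \forall B\in\mathcal C\ \exists B'\in\mathcal C\ (B\lhd B').\tag{$*$}
\]
However, there is no nonempty set $X\in W$ in which every member has a $\lhd$-successor. Otherwise we could choose in $V$ a chain $B^0\lhd B^1\lhd\cdots$ in $X$. By Claim \ref{cl:node}, the colors active in its terms would form an infinite branch of nodes occurring in $\ker(X)$, contrary to the definition of $\K$.

With $\sy R_1$, RP would give a transitive $t$ reflecting both $(*)$ and $\lhd$, and $\mathcal C^t$ would be such a set $X$. With $\sy R_2$, the relation $B\lhd B'$ only asserts the existence of two surjections and a bijection, with parameters $\kappa^+$ and $P_\tau$. It is therefore upward absolute from transitive sets. So $\mathcal C^t$ would be such a set $X$ for any transitive $t$ that contains the parameters and satisfies $(*)$.
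\end{proof}

\subsection{Completeness of the list}

\begin{proof}[Proof of completeness in Theorem \ref{t:main}]
Fix an assignment obeying (1)--(7). If $\kappa=\infty$, there are only three such assignments: Set with Duplication, Set without Duplication, and Plenitude with Duplication. They are realized by $V$, $\VV{\{0\}}$ and $\VV\Ord$. Now let $\kappa$ be a regular cardinal.

\emph{Case 1.} Set and Duplication are true. The rules then determine all other values, and we need a model of ZF in which the DC$_\mu$-scheme holds exactly for $\mu<\kappa$. Take the usual symmetric extension adding $\kappa$ Cohen subsets of $\kappa$, with supports of size below $\kappa$ (see \cite[Chapter 8]{J}). It has the same cardinals, it is closed under sequences of length below $\kappa$ in the generic extension, and DC$_\kappa$ fails in it.

\emph{Case 2.} Set is true and Duplication is false. Only Closure is undetermined. Use $\sy B_1$ if it is true and $\sy B_2$ if it is false, with all kinds non-renewable.

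\emph{Case 3.} Set is false. Start with $\sy B_3$ if Plenitude is true, with $\sy B_2$ if Closure is false, and with $\sy B_1$ otherwise. Add $\sy N$ if Duplication is false, and add $\sy Z$ if Tail is false. If RP is true, stop. If RP is false, add one further summand from the following table.
\begin{center}
\begin{tabular}{l|cc}
 & RP$^-$ true & RP$^-$ false\\\hline
Tail true & $\sy T_1$ & $\sy T_2$\\
Tail false, Collection false & $\sy C_1$ & $\sy C_2$\\
Tail false, Collection true & $\sy R_1$ & $\sy R_2$
\end{tabular}
\end{center}
In the first row, rule (5) makes Collection and Duplication false. In the third row, rule (6) gives $\kappa=\omega$. So the sum is always $\kappa$-complete, and by Lemma \ref{l:base}(1) the DC$_\mu$-scheme holds exactly for $\mu<\kappa$.

Lemma \ref{l:base} gives the assigned values of Set, Plenitude, Closure and Duplication. For the last of these, note that when Duplication is true neither $\sy N$ nor any $\sy T_j$ is used, so all kinds are renewable. If Tail is false, it fails because of $\sy Z$. If it is true, then Plenitude is false by rule (3), and Lemma \ref{l:T}(1) applies. If RP is true, the sum is unrestricted and Lemma \ref{l:pos}(2) applies. If RP is false, all summands except the last satisfy (A) and (E). Lemmas \ref{l:pos}, \ref{l:T}, \ref{l:C} and \ref{l:R} then give the assigned values of Collection, RP$^-$ and RP.
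\end{proof}

\begin{corollary}\label{c:sep}
Assume that ZF is consistent. For any fixed infinite cardinal $\mu$, $\ZFUR+\mathrm{DC}_\mu$ proves none of the following.
\begin{enumerate}
\item Tail $\to$ RP$^-$.
\item Plenitude $\land$ Duplication $\land$ Collection $\land$ RP$^\sim$ $\to$ RP.
\item Plenitude $\land$ Duplication $\land$ Collection $\to$ RP$^-$.
\item Plenitude $\land$ Duplication $\land$ RP$^\sim$ $\to$ Collection.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\kappa=\mu^+$, and use $\sy B_1+\sy T_2$, $\sy B_3+\sy R_1$, $\sy B_3+\sy R_2$ and $\sy B_3+\sy C_1$. The set principle DC$_\mu$ holds whether or not the system is $\kappa$-complete.
\end{proof}

\noindent Glazer and Yao \cite{GY} derive Collection from Duplication and RP$^-$ when there is one $A\subseteq\A$ such that every set of urelements injects into $V(A)$. By (4), that hypothesis cannot be omitted. Theorem \ref{t:main} covers only the axioms of Yao's diagram; we do not claim to have found all Boolean relations involving RP$^\sim$.

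\section{Forcing with urelements}\label{s:forcing}

Let $M$ be a countable transitive model of $\ZFUR$, and let $M[G]$ be a set-forcing extension. We use the following facts from \cite[\S\S3.2, 3.4]{Y}. $M[G]$ is the least transitive model of $\ZFUR$ that includes $M$ and contains $G$, and it satisfies AC if $M$ does. It has the same ordinals and urelements as $M$, and each of its sets of urelements is contained in one from $M$. For the examples, we assume that ZFC has a countable transitive model.

\subsection{Axiom destruction and recovery}

\begin{theorem}\label{t:force}
Let $M\models\ZFCUR$ have invariants $(\lambda,\theta)$, and let $(\lambda',\theta')$ be those of $M[G]$. Then $\lambda'$ is the least cardinal of $M[G]$ that is at least $\lambda$, or $\infty$ if $\lambda=\infty$. Moreover, $\theta'=|\theta|^{M[G]}$ if this is at least $\lambda'$, and $\theta'=0$ otherwise.
\end{theorem}
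\begin{proof}
Let $\lambda^*$ be the claimed value of $\lambda'$, and let $C$ be a core of $M$ of size $\theta$. A set of urelements in $M[G]$ disjoint from $C$ is covered by one in $M$ disjoint from $C$, so its size is below $\lambda^*$. A cardinal of $M[G]$ below $\lambda^*$ is below $\lambda$. It is therefore realized outside each set of urelements in $M$, and hence outside each one in $M[G]$. So $\lambda'=\lambda^*$, and $C$ is still a core. Now apply Lemma \ref{l:core}(3).
\end{proof}

\begin{corollary}\label{c:destroy}
Let $M\models\ZFCUR$ have invariants $(\lambda,\theta)$.
\begin{enumerate}
\item The DC$_\omega$-scheme fails in $M[G]$ iff $\lambda$ is a cardinal of cofinality $\omega$ in $M[G]$.
\item Forcing over $\ZFCUR$ does not preserve the DC$_\omega$-scheme, even when the ground model satisfies the DC$_\kappa$-scheme for a prescribed $\kappa$.
\item Collection holds in some forcing extension of $M$ iff $\lambda\neq\omega$.
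\end{enumerate}
\end{corollary}
\begin{proof}
If $\lambda$ is collapsed, then $\lambda'$ is an infinite successor cardinal of $M[G]$. Otherwise $\lambda'=\lambda$. So (1) and (3) follow from Theorem \ref{t:table}. For (2), use Theorem \ref{t:class}(3) to obtain $M$ with $\lambda=\aleph_{\kappa^+}$. The DC$_\kappa$-scheme holds there because $\cf\lambda=\kappa^+$. Collapsing $\kappa^+$ to $\omega$ with finite conditions preserves the cardinal $\lambda$ and gives it cofinality $\omega$.
\end{proof}

\noindent Part (3) gives the exact hypothesis for the recovery theorem of \cite[\S3.5]{Y}, which assumes the DC$_\omega$-scheme. Yao also showed that forcing preserves Closure under AC. That assumption is needed.

\begin{theorem}\label{t:closure}
Some countable transitive model of $\ZFUR$ + Closure has a forcing extension in which Closure fails.
\end{theorem}
\begin{proof}
Work in a countable transitive model of ZFC with $2^\omega>\aleph_\omega$, and fix almost disjoint infinite sets $a_\xi\subseteq\omega$ for $\xi<\aleph_\omega$. Let $N$ be the model $\VV X$ whose urelements are $z_{n,i}$, for $n<\omega$ and $i<2$, and $u_{\xi,c}$, for $\xi<\aleph_\omega$ and finite $c\subseteq a_\xi$.

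Let $\G$ be the group of finite subsets of $\omega$ under symmetric difference. An element $g$ exchanges $z_{n,0}$ and $z_{n,1}$ for $n\in g$, and sends $u_{\xi,c}$ to $u_{\xi,c\triangle(g\cap a_\xi)}$. Take the filter generated by the subgroups $\G_b=\{g:g\cap b=\emptyset\}$, where $b$ is the union of a finite set and finitely many $a_\xi$. Take the ideal generated by the sets $A_m$, for $m<\omega$, where $A_m$ consists of all $z_{n,i}$ and all $u_{\xi,c}$ with $\xi<\aleph_m$. Let $M$ be the model given by Lemma \ref{l:small}.

The group $\G_b$ fixes $u_{\xi,c}$ only if $a_\xi\subseteq b$, and this holds for finitely many $\xi$. So each $\G_b$ fixes only countably many urelements, while $\G_{a_0}$ fixes infinitely many $z_{n,i}$. Hence the cardinals realized in $M$ are those up to and including $\omega$, and Closure holds.

Put $y_{\xi,c}=\{z_{n,1}:n\in c\}\cup\{z_{n,0}:n\in a_\xi-c\}$, and let $O_\xi$ be the set of all $y_{\xi,c}$. The group acts on the $y_{\xi,c}$ as it does on the $u_{\xi,c}$. Thus $M$ contains $\seq{O_\xi:\xi<\aleph_\omega}$ and, for each $m$, the injection $y_{\xi,c}\mapsto u_{\xi,c}$ restricted to $\xi<\aleph_m$.

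Let $\mathbb P\in M$ be the poset of finite partial choice functions for $\seq{O_\xi}$, and let $G$ be generic over $N$. In $N$ each $O_\xi$ is countable, so $\mathbb P$ is ccc. Cardinals are therefore preserved in $N[G]$, and so in $M[G]\subseteq N[G]$. Composing the generic choice function with the injections above realizes every $\aleph_m$ in $M[G]$. But each set of urelements in $M[G]$ lies in some $A_m$, which has size $\aleph_m$ in $N[G]$. So $\aleph_\omega$ is not realized.
\end{proof}

\subsection{Ground model definability}
By the theorem of Laver \cite{Lav} and Woodin \cite{Wo}, a model of ZFC is definable with parameters in each of its set-forcing extensions. Yao \cite[\S3.6]{Y} gives sufficient conditions for this to hold, and for it to fail, in the presence of urelements. The invariant $\lambda$ yields an exact criterion. The second half of the proof is his automorphism argument.

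\begin{theorem}\label{t:ground}
Let $M\models\ZFCUR$ have invariants $(\lambda,\theta)$. Then $M$ is definable with parameters in $M[G]$ if and only if $M[G]$ has no new subset of any ordinal below $\lambda$.
\end{theorem}
\begin{proof}
Suppose there are no such new subsets. In $M$, fix a bijection $f_0$ from $\theta$ onto a core $C$. We first show that every injection $f\in M[G]$ from an ordinal $\alpha$ into $\A-C$ lies in $M$. Its range is contained in some $D\in M$ disjoint from $C$, whose size $\nu$ in $M$ is below $\lambda$. We have $\alpha<\lambda$, since otherwise a new subset of $\nu$ would code a collapse of $\lambda$. So $f$ is coded by a subset of $\alpha\times\nu$, a set of size below $\lambda$ in $M$, and hence $f\in M$.

It follows that every injection $f\supseteq f_0$ in $M[G]$ from an ordinal into $\A$ lies in $M$. Define $\hat f$ as in Theorem \ref{t:class}. Then $x\in M$ if and only if there is such an $f$, with $\ker(x)$ contained in its range, for which the pure set $\hat f^{-1}(x)$ lies in $V^M$. By AC we may take the forcing poset to be pure. Each pure set of $M[G]$ is coded by a set of ordinals, and such a set has a pure name, so $V^{M[G]}=V^M[G]$. The Laver--Woodin theorem now defines $V^M$, and with it $M$.

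Conversely, let $X\subseteq\nu<\lambda$ be new, and suppose that $M$ is definable from $u\in M[G]$. Choose $A\in M$ with $\ker(u)\subseteq A\subseteq\A$. By Lemma \ref{l:core}(2), $M$ has injections $f,f':\nu\to\A-A$ with disjoint ranges. Let $\alpha\leq\nu$ be the order type of $X$. Then $f[X]\notin M$ and $f'[\alpha]\in M$. These sets are equinumerous in $M[G]$, so exchanging them gives an automorphism of $M[G]$ that fixes $u$ and does not preserve $M$. This is a contradiction.
\end{proof}

\end{document}
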